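\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Spd}{Spd}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cor}{cor}
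\DeclareMathOperator{\gr}{gr}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Fb}{\overline{\mathbb{F}}_p}
\newcommand{\Hq}{\mathbb{H}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Gc}{\mathcal{G}}
\calclayout

\begin{document}

\begin{abstract}
The parity of a conjugate self-dual discrete series representation is the invariant, at a real place, of a class in the Brauer group of a number field. We compute the whole class from the Langlands parameter, for every inner form of $\GL_n$ over a $p$-adic field and for conjugation by any finite Galois group. The theorems of Prasad--Ramakrishnan and Takanashi are the real components of our formula. Another special case is a conjecture of Xu. We also extend the formula to all irreducible representations.
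\end{abstract}

\title[Brauer classes of conjugate rational representations]{Brauer classes of conjugate rational representations of inner forms of $\GL_n$ over $p$-adic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A representation of an inner form of $\GL_n$ has the same symmetries as its Langlands parameter, but the obstructions attached to these symmetries can differ. The best known example is the parity.

Let $E/F$ be a Galois extension of $p$-adic fields of degree $h$, with group $\Delta$. Let $B$ be a central simple $F$-algebra of degree $nh$ which contains $E$, and write its Hasse invariant as $r/nh$ with $r\in\Z$. The centralizer of $E$ in $B$ is a central simple $E$-algebra $M_m(D)$ of degree $n$ and invariant $r/n$. If $G=\GL_m(D)$ and $G'$ is the normalizer of $E$ in $B^\times$, the Skolem--Noether theorem gives an exact sequence
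$$1\to G\to G'\to\Delta\to1 .$$
Let $\pi$ be a discrete series representation of $G$. Its parameter is an irreducible representation $\sigma=\sigma_0\boxtimes S_a$ of $W_E\times\SL_2(\C)$, where $\dim S_a=a$. We denote parities by $c(\cdot)\in\{\pm1\}$.

\begin{theorem}[{\cite[Theorem A]{PR}, \cite[Main Theorem]{Tak}}]\label{known}
Suppose that $h=1$ and $\pi$ is self-dual, or that $h=2$ and $\pi$ is conjugate self-dual. Then
$$c(\pi)=\bigl((-1)^{n-1}c(\sigma)\bigr)^r .$$
\end{theorem}

The case $h=1$ is due to Prasad and Ramakrishnan. To put it in this form, note that $m=\gcd(n,r)$ and that $c(\sigma)=1$ for odd $n$. The case $h=2$ is due to Takanashi, after a partial result of Mieda \cite{Mie}. In the notation of \cite{Tak}, the two possible algebras $B$ have $r=ms$ and $r=ms+n$, and the second is treated in the closing remark there.

The parity of a unitary representation describes its behavior under complex conjugation, so it is naturally an element of $\Br(\R)$. We replace $\R$ by a number field $k$. Let $\varphi\colon\Gal(\Qb/k)\to\Delta$ be a continuous homomorphism. We call an irreducible representation over $\Qb$ \emph{conjugate rational}, or more precisely \emph{$\varphi$-rational}, if applying $\alpha\in\Gal(\Qb/k)$ to its coefficients has the same effect as conjugating the group by $\varphi(\alpha)$. Such a representation has a class $\beta(\cdot)\in\Br(k)$, defined in Section \ref{sec:notion}. The invariants of this class at the real places are parities. For trivial $\varphi$, it is the obstruction to a model over $k$.

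Suppose now that $\pi$ is defined over $\Qb$, which means that its central character has algebraic values. Then the irreducible representation
$$\rho=\sigma_0\otimes|\cdot|^{(a-n)/2}$$
of $W_E$ is also defined over $\Qb$. Let $\Hq$ be the quaternion algebra over $\Q$ ramified exactly at $p$ and $\infty$, and put $\Hq_k=\Hq\otimes k$.

\begin{theorem}[Main Theorem]\label{main}
The representation $\pi$ is $\varphi$-rational if and only if $\rho$ is. In this case,
$$\beta(\pi)+r\,\beta(\rho)=r(n-a)\,[\Hq_k]\qquad\text{in }\Br(k).$$
\end{theorem}

At a real place of $k$, this identity is Theorem \ref{known}. Theorem \ref{general} extends it to all irreducible representations of $G$. In the setting of \cite{Tak}, it has the following consequence.

\begin{corollary}\label{quadratic}
Let $h=2$, and let $\pi$ be conjugate self-dual but not self-dual. Then $\Ind_G^{G'}\pi$ and $\Ind_{W_E}^{W_F}\rho$ are irreducible and have the same field of rationality $k$. If $r$ is even, $\Ind_G^{G'}\pi$ has a model over $k$. If $r$ is odd, the classes of the Schur algebras of the two representations differ by $(n-a)[\Hq_k]$.
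\end{corollary}

The main theorem is new even for $E=F$ and $r=a=1$, where $G=D^\times$ and $\pi$ is the transfer of a supercuspidal representation. Prasad and Ramakrishnan \cite[Question 6.1]{PR} asked how the Schur algebras of $\pi$ and $\rho$ are related. They observed that $\ell$-adic cohomology controls the finite places away from $p$, and Suzuki \cite{Suz} developed this for central characters of finite order. Xu \cite{Xu} recently computed both classes in depth zero and for a family of simple supercuspidal representations, and conjectured the general relation.

\begin{corollary}[{\cite[Conjecture 1.4]{Xu}}]\label{xu}
Let $D$ have invariant $1/n$, and let $\pi$ be the transfer to $D^\times$ of a supercuspidal representation with algebraic-valued central character. Let $k$ be its field of rationality. Then the classes of the Schur algebras of $\pi$ and of $\sigma\otimes|\cdot|^{-(n-1)/2}$ add up to $(n-1)[\Hq_k]$.
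\end{corollary}

\subsection*{Outline of the proof}
We take the real places from Theorem \ref{known}. At the finite places, we pass from $r$ to $r+1$ by a geometric argument.

\begin{enumerate}
\item In Section \ref{sec:notion}, we define $\beta$ and recall how dimensions of modules bound local invariants. In Section \ref{sec:csa}, we treat $r=0$ and introduce a space which links the groups for $r$ and $r+1$.

\item In Section \ref{sec:ladic}, we show that $\rho$ occurs with multiplicity $\pm1$ in an Euler characteristic formed from the $\ell$-adic cohomology of this space. Hansen, Kaletha and Weinstein \cite{HKW} computed the dimension of this Euler characteristic. We recover the Weil group action from the Lubin--Tate case, using the commutativity of Hecke operators.

\item In Section \ref{sec:motives}, we realize the same Euler characteristic by isocrystals. This uses Scholze's motivic sheaves \cite{Sch1,Sch2}, which are needed only at the places above $p$. The idea that the slope of an isocrystal should account for $\Hq$ at $p$ is due to Xu \cite{Xu}, who asked whether such a realization exists.

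\item In Section \ref{sec:proof}, we combine these results.
\end{enumerate}

\subsection*{Notations}
Representations are smooth, and discrete series means essentially square-integrable. We write $q$ for the cardinality of the residue field of $F$, $\varpi$ for a uniformizer of $F$, and $C$ for the completion of an algebraic closure of $E$. The map $\deg\colon W_F\to\Z$ sends geometric Frobenius elements to $1$. Class field theory matches uniformizers with geometric Frobenius elements, and $|\cdot|$ is the normalized absolute value of $E$. The endomorphism algebra of a one-dimensional formal module of height $n$ over $\Fb$ has invariant $1/n$. We put $\Gamma_k=\Gal(\Qb/k)$.

\section{A notion of conjugate rationality}\label{sec:notion}

\subsection{Basic definitions}
Let $1\to H\to H'\to\Delta\to1$ be an extension in which $H$ is a reductive $p$-adic group or a Weil group. The main examples of $(H,H')$ are $(G,G')$ and $(W_E,W_F)$. An irreducible representation of $H$ over $\Qb$ satisfies Schur's lemma and has a model over a number field. Fix $k$ and $\varphi\colon\Gamma_k\to\Delta$.

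\begin{definition}
An irreducible representation $(\eta,V)$ of $H$ over $\Qb$ is \emph{$\varphi$-rational} if, for every $\alpha\in\Gamma_k$ and every $x_\alpha\in H'$ above $\varphi(\alpha)$, there is an $\alpha$-semilinear bijection $T_\alpha$ of $V$ such that
$$T_\alpha\eta(y)T_\alpha^{-1}=\eta(x_\alpha yx_\alpha^{-1})\qquad(y\in H).$$
\end{definition}

Choose a finite Galois extension $k'/k$ such that $\varphi$ factors through $\Gal(k'/k)$ and $\eta$ has a model over $k'$. We can choose $x_\alpha$ and $T_\alpha$ for $\alpha\in\Gal(k'/k)$, with $T_\alpha$ acting on the model. By Schur's lemma,
$$T_\alpha T_{\alpha'}=u_\eta(\alpha,\alpha')\,\eta(x_\alpha x_{\alpha'}x_{\alpha\alpha'}^{-1})\,T_{\alpha\alpha'}$$
for a $2$-cocycle $u_\eta$ with values in $k'^\times$. We let $\beta(\eta)\in\Br(k)$ be its class. This class is independent of the choices and compatible with enlarging $k$. It is additive in exterior tensor products, and $\beta(\eta^\vee)=-\beta(\eta)$.

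\begin{example}\label{schur}
If $\varphi$ is trivial, we take $x_\alpha=1$. Then $-\beta(\eta)$ is the class over $k$ of the Schur algebra of $\eta$. By Galois descent, it vanishes if and only if $\eta$ has a model over $k$.

Suppose instead that $\eta$ has trivial stabilizer in $\Delta$, and let $k$ be the field of rationality of the irreducible representation $\Ind_H^{H'}\eta$. Then $\eta$ is $\varphi$-rational for a unique $\varphi$. The operators $f\mapsto T_\alpha f(x_\alpha^{-1}\,\cdot\,)$ on the induced representation commute with $H'$ and have cocycle $u_\eta$. Hence $-\beta(\eta)$ is the class of the Schur algebra of $\Ind_H^{H'}\eta$.
\end{example}

\subsection{Local invariants}

\begin{lemma}\label{real}
Let $v$ be a real place of $k$. Embed $\Qb$ in $\C$ above $v$, let $\alpha\in\Gamma_k$ be complex conjugation, and put $x=x_\alpha$. Suppose that $\eta\otimes\C$ is the twist of a unitary representation $\eta_0$ by a positive $H'$-invariant character. Then $\eta_0^\vee$ is isomorphic to the conjugate of $\eta_0$ by $x$, and its parity is $(-1)^{2\inv_v\beta(\eta)}$.
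\end{lemma}

\begin{proof}
The antilinear operator $T=T_\alpha$ satisfies $T^2=u\,\eta(x^2)$ with $u\in\R^\times$. The sign $\epsilon$ of $u$ is $(-1)^{2\inv_v\beta(\eta)}$. The operator $T$ also intertwines $\eta_0$ with its conjugate. After scaling by a positive number, it is antiunitary and $T^2=\epsilon\,\eta_0(x^2)$. The bilinear form $\langle f,f'\rangle=(f,Tf')$ then satisfies
$$\langle\eta_0(xyx^{-1})f,\eta_0(y)f'\rangle=\langle f,f'\rangle,\qquad \langle\eta_0(x^2)f',f\rangle=\epsilon\langle f,f'\rangle .$$
These are the relations which define the parity.
\end{proof}

\begin{lemma}\label{dimension}
Let $\mathcal S$ be a crossed product algebra for $k'/k$, and let $v$ be a place of $k$ above a prime $\ell$. Suppose that $\mathcal S$ acts on $Y$, where either
\begin{enumerate}
\item $Y$ is a finite-dimensional $\Q_\ell$-vector space and $\nu=0$, or
\item $\ell=p$ and $Y$ is an isocrystal over $\Fb$ of slope $\nu/2$, with $\nu\in\Z$.
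\end{enumerate}
Extend the scalars of $Y$ to an algebraic closure. Let $\mu$ be the dimension of the subspace on which $k'$ acts through a given embedding that induces $v$. Then
$$\mu\cdot\inv_v\bigl([\mathcal S]+\nu[\Hq_k]\bigr)=0.$$
\end{lemma}

\begin{proof}
The dimension of a module over a central simple algebra is divisible by the product of the degree and the index. In case (1), the $v$-component of $Y$ is a module over $\mathcal S\otimes_kk_v$ of dimension $\mu[k':k]$ over $k_v$. So the index divides $\mu$.

In case (2), let $Y_0$ be the simple isocrystal of slope $\nu/2$, of dimension $e\in\{1,2\}$. The algebra $\End(Y_0)$ has degree $e$ and class $\nu[\Hq\otimes\Q_p]$. By the Dieudonn\'e--Manin theorem, the $v$-component of $\Hom(Y_0,Y)$ has dimension $e\mu[k':k]$ over $k_v$. It is a module over $(\mathcal S\otimes_kk_v)\otimes_{\Q_p}\End(Y_0)^{\mathrm{op}}$, which has degree $e[k':k]$. Again the index divides $\mu$.
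\end{proof}

\section{Central simple algebra settings}\label{sec:csa}

\subsection{Varying the invariant}
We fix $E/F$ and $n$, and write $B_r$, $G_r$, $G'_r$ for the objects of the introduction attached to $r\in\Z$. Given $\sigma=\sigma_0\boxtimes S_a$, let $\pi_r$ be the representation of $G_r$ with parameter $\sigma$. The $\pi_r$ have a common central character $\omega$.

The Jacquet--Langlands correspondence commutes with $\Delta$ and with automorphisms of $\C$, by its character identity. The same holds for the local Langlands correspondence, provided that the Weil--Deligne representation is twisted by $|\cdot|^{(1-n)/2}$; see \cite{Hen}. We call this twist the \emph{normalized parameter}. The normalized parameter of $\pi_r$ has semisimplification
$$\tau=\rho\oplus\rho|\cdot|^{-1}\oplus\dots\oplus\rho|\cdot|^{1-a}.$$
It follows that each $\pi_r$ is $\varphi$-rational if and only if $\rho$ is.

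The next lemma is a variant of the usual rationality argument with Whittaker models.

\begin{lemma}\label{split}
Every irreducible $\varphi$-rational representation $\eta$ of $G_0=\GL_n(E)$ satisfies $\beta(\eta)=0$.
\end{lemma}

\begin{proof}
We have $G'_0=\GL_n(E)\rtimes\Delta$. Let $\psi$ be a nontrivial character of $\Q_p$ composed with the trace from $E$, and let $U$ be the upper unitriangular group. By \cite[\S8]{Zel}, there is a subset $I$ of $\{1,\dots,n-1\}$ such that $\Hom_U(\eta,\theta)$ is a line, where $\theta(y)=\psi(\sum_{i\in I}y_{i,i+1})$. Let $\lambda$ be a basis of it.

Let $t_\alpha\in\Z_p^\times$ be the value of the cyclotomic character at $\alpha\in\Gamma_k$, and put
$$x_\alpha=\mathrm{diag}(t_\alpha^{n-1},\dots,t_\alpha,1)\,\varphi(\alpha).$$
Then $\alpha\mapsto x_\alpha$ is a continuous homomorphism, and $\theta(x_\alpha yx_\alpha^{-1})=\alpha(\theta(y))$. We can therefore normalize $T_\alpha$ by the condition $\lambda\circ T_\alpha=\alpha\circ\lambda$. Evaluating on one vector shows that this changes the cocycle by the coboundary of a locally constant cochain. After the normalization, $T_\alpha T_{\alpha'}=T_{\alpha\alpha'}$.
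\end{proof}

\subsection{A space of modifications}
We work with v-stacks over $\Fb$, as in \cite{FS}. Let $\Fr$ be the absolute $q$-Frobenius. The group $W_F$ acts on $\Spd C$ \emph{over} $\Fb$: an element $w$ sends a point $\iota\colon C^\flat\to R$ to $\iota\circ w^{-1}\circ\Fr^{-\deg w}$. For this action, $\Div^1_E=\Spd C/W_E$.

\begin{construction}
Let $\Ec_r$ be the semistable bundle of rank $nh$ and degree $r$ on the Fargues--Fontaine curve of $F$. Its endomorphism algebra is $B_r$. The action of $E\subset B_r$ makes it a semistable bundle of rank $n$ and degree $r$ on the curve of $E$, with automorphism group $G_r$.

Let $Z$ be the sheaf of fiberwise injective $E$-linear maps $f\colon\Ec_r\to\Ec_{r+1}$. The divisor of $\det f$ defines a map $Z\to\Div^1_E$. We put
$$M=Z\times_{\Div^1_E}\Spd C .$$
An element $(g,g')$ of $G'_r\times_\Delta G'_{r+1}$ acts on $Z$ by $f\mapsto g'fg^{-1}$, and this action covers that of $\Delta$ on $\Div_E^1$. Hence $G'_r\times_\Delta G'_{r+1}\times_\Delta W_F$ acts on $M$. The diagonal $E^\times$ acts trivially, and we set
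$$\Gc=(G_r\times G_{r+1})/E^\times .$$
\end{construction}

The space $M$ is a basic local Shimura variety of infinite level. For a compact open subgroup $K\subset G_r$, the quotient $M/K$ is a partially proper smooth rigid space over $C$. For $r=0$, these quotients form the Lubin--Tate tower of $E$. See \cite[Lectures 23 and 24]{SW}.

\begin{lemma}\label{frobenius}
There are a finite extension $L/E$ and a $\Gc$-equivariant model of $M$ over $\Spd L$ with the following property. For $w\in W_L$, the Galois action of $w$ on $M$, composed with $\Fr^{-\deg w}$, is the action of $(1,\varpi^{-\deg(w)/nh},w)$.
\end{lemma}

\begin{proof}
The standard models of $\Ec_r$ and $\Ec_{r+1}$, together with all their endomorphisms, are defined over $\mathbb F_{q^{nh}}$. Hence so is $Z\to\Div^1_E$. Let $L$ be the unramified extension of $E$ with residue field $\mathbb F_{q^{nh}}$, and pull back to $\Spd L$. The composite in the statement sends $(f,\iota)$ to
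$$(\Fr^{-\deg w}f,\ \iota\circ w^{-1}\circ\Fr^{-\deg w}).$$
The bundle $\Ec_r^\vee\otimes\Ec_{r+1}$ has slope $1/nh$, and $\Fr^{nh}$ acts on the sections of its model as multiplication by $\varpi$.
\end{proof}

\section{Results on $\ell$-adic cohomology}\label{sec:ladic}

\subsection{Hecke operators}
Let $\ell\ne p$. In this section, representations have coefficients in $\Qb_\ell$, which we identify with $\C$. Put
$$H^j=\varinjlim_KH^j_c(M/K,\Q_\ell).$$
By \cite[Theorem IX.3.1]{FS}, each $H^j_c(M/K,\Q_\ell)$ is a finitely generated smooth representation of $G_{r+1}$. Hence the homology of $G_{r+1}$ with coefficients in $H^j\otimes\pi_{r+1}^\vee$ is admissible for $G_r$. It follows that the groups in the following sum are finite-dimensional, and almost all of them vanish:
$$\chi_r=\sum_{i,j}(-1)^{i+j}\bigl[H_i\bigl(\Gc,\,H^j\otimes(\pi_r\boxtimes\pi_{r+1}^\vee)\bigr)\bigr]\in K_0(W_E).$$
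Here $K_0(W)$ is the Grothendieck group of finite-dimensional representations of a group $W$.

Let $\Bun_n$ be the stack of bundles of rank $n$ on the curve of $E$. We write $i_b$ for the inclusion of a stratum, $J_b$ for the associated $p$-adic group, and $j_r$ for the open stratum of $\Ec_r$. We call an object of $D_{\mathrm{lis}}(\Bun_n,\Qb_\ell)$ \emph{finite} if it has finite support and its stalks have total cohomology of finite length. Let $\mathsf T$ be the Hecke operator given by injections with cokernel of length one. We remove the shift and the Tate twist of the Satake normalization, which do not depend on $r$.

\begin{theorem}[{\cite[Chapter IX]{FS}, \cite[\S\S6.4, 6.6]{HKW}}]\label{hecke}
\leavevmode
\begin{enumerate}
\item The operator $\mathsf T$ takes finite objects to finite objects with an action of $W_E$. It is defined over every $\Qb_\ell$-algebra $R$, compatibly with base change. It preserves the property that the invariants of all stalks under compact open subgroups are perfect over $R$.
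\item The object $j_{r+1}^*\mathsf Tj_{r!}V$ is the complex of derived $G_r$-coinvariants of $R\Gamma_c(M)\otimes V$.
\item The object $\mathsf T\mathsf TA$ has an automorphism which exchanges the two actions of $W_E$.
\item The operator $\mathsf T$ commutes with the excursion operators. The semisimple parameters which they define are the usual ones on the semistable strata. They are compatible with parabolic induction, with twisting by characters, and with passage from $\Bun_n$ to $J_b$.
\end{enumerate}
\end{theorem}

The standard modules form a basis of the Grothendieck group of representations of $G_r$ of finite length. Let $e_r(V)$ be the coefficient of $\pi_r$ in $V$. If $V$ is irreducible and $e_r(V)\neq0$, then $V$ and $\pi_r$ have the same semisimple parameter. For $V$ with central character $\omega$, the number $e_r(V)$ is the trace on $V$ of a pseudo-coefficient of $\pi_r$. By \cite[III.4]{SS}, it is also the Euler characteristic of $H_*(G_r/E^\times,V\otimes\pi_r^\vee)$.

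If a group $W$ acts on a finite object $A$, applying $e_r$ to the class of $j_r^*A$ gives an element $e_r(A)\in K_0(W)$. Theorem \ref{hecke}(2) and the Hochschild--Serre spectral sequence show that
$$\chi_r=e_{r+1}(\mathsf Tj_{r!}\pi_r).$$

\begin{theorem}\label{kottwitz}
We have $\chi_0=\pm[\tau]$, and $\dim\chi_r=\pm n$ for all $r$.
\end{theorem}

The first assertion is non-abelian Lubin--Tate theory \cite[Theorem VII.1.5]{HT}; see also \cite[Th\'eor\`eme A]{Dat}. The second is \cite[Theorem 1.0.2]{HKW}. The error term there vanishes on the elliptic set, so it does not contribute to $\chi_r$.

\subsection{The action of the Weil group}

\begin{proposition}\label{euler}
We have $\chi_r=\pm[\tau]$ for all $r$. In particular, $\rho$ has multiplicity $\pm1$ in $\chi_r$.
\end{proposition}

\begin{proof}
Let $V$ be a standard module of a group $J_b$, and suppose that $i_{b!}V\neq j_{r!}\pi_r$. We first claim that
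\begin{equation}\label{vanishing}
e_{r+1}(\mathsf Ti_{b!}V)=0\qquad\text{in }K_0(W_E).
\end{equation}
This is clear unless $b$ has degree $r$. By Theorem \ref{hecke}(4), it also holds unless $i_{b!}V$ has the semisimple parameter of $\pi_{r+1}$. A discrete series representation of $G_r$ is determined by its semisimple parameter. So we may assume that $V$ is induced from a discrete series representation of a Levi subgroup of $J_b$, possibly $J_b$ itself, with at least two blocks.

Twist this representation by a nonconstant family of unramified characters, trivial on $E^\times$, over $R=\Qb_\ell[t^{\pm1}]$. We obtain a family $V_t$ with $V_1=V$. The constituents of $A_t=j_{r+1}^*\mathsf Ti_{b!}V_t$ have central character $\omega$. Choose a compactly supported function $f$ whose trace on such representations is $e_{r+1}$. For $w\in W_E$, we have
$$\tr\bigl(w\mid e_{r+1}(\mathsf Ti_{b!}V_t)\bigr)=\tr(fw\mid A_t).$$
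By Theorem \ref{hecke}(1), the right side is a specialization of the trace of an endomorphism of a perfect complex over $R$. It is thus a Laurent polynomial in $t$. For all but finitely many $t$, the semisimple parameter of $i_{b!}V_t$ differs from that of $\pi_{r+1}$, and the left side vanishes. Hence it vanishes at $t=1$, which proves \eqref{vanishing}.

Now let a group $W$ act on a finite object $A$. Filter $A$ by strata, by cohomological degree, and by composition series for the groups $J_b\times W$. Expanding in standard modules and using \eqref{vanishing}, we obtain
$$e_{r+1}(\mathsf TA)=e_r(A)\boxtimes\chi_r\qquad\text{in }K_0(W\times W_E).$$
We apply this, with $r+1$ in place of $r$, to $A=\mathsf Tj_{r!}\pi_r$. By Theorem \ref{hecke}(3),
$$\chi_r\boxtimes\chi_{r+1}=\chi_{r+1}\boxtimes\chi_r .$$
Taking dimensions in one factor and using Theorem \ref{kottwitz}, we get $\chi_{r+1}=\pm\chi_r$. The proposition follows from the case $r=0$.
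\end{proof}

\section{Results on motives}\label{sec:motives}

\subsection{Motivic sheaves}
For a small v-stack $S$, let $\Dc(S)$ be Scholze's category of motivic sheaves on $S$ with rational coefficients. These categories satisfy descent and carry six functors, for which projective bundles are proper and smooth. Pullback by the absolute Frobenius is canonically the identity. Put $\Dc=\Dc(\Spd C)$, and let $\xi$ be the pullback functor from Voevodsky motives over $\Fb$ to $\Dc$. We use the following results. In the setting of rigid analytic motives, (1) and (2) go back to Ayoub; see \cite{AGV}.

\begin{theorem}[{\cite{Sch1,Sch2}}]\label{scholze}
\leavevmode
\begin{enumerate}
\item The category $\Dc$ is compactly generated by the objects $\xi N$, with $N$ a Chow motive over $\Fb$. Its compact objects are the dualizable ones. The right adjoint of $\xi$ sends $\xi N$ to $N\oplus N(-1)[-1]$.
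\item The category of dualizable objects of $\Dc$ is the colimit of the corresponding categories for $\Spd L$, where $L$ runs over the finite extensions of $E$.
\item For $\ell\ne p$, there is a colimit-preserving realization $R_\ell\colon\Dc\to D(\Q_\ell)$, compatible with automorphisms of $\Spd C$. The functor $R_\ell\xi$ is the usual $\ell$-adic realization. The realization of the compactly supported motive of a partially proper smooth rigid space is its compactly supported cohomology.
\item If $J$ is a reductive $p$-adic group, then $\Dc(S\times[*/J])=\Dc(S)\otimes D(J,\Q)$, where $D(J,\Q)$ is the derived category of smooth representations.
\item The category of the stratum $b$ of $\Bun_n\times\Spd C$ is $\Dc\otimes D(J_b,\Q)$. The functors $i_b^*$ are jointly conservative and have left adjoints $i_{b\sharp}$.
\end{enumerate}
\end{theorem}

Let $\MM\in\Dc\otimes D(\Gc,\Q)$ be the compactly supported motive of $M$. Suppose that $\pi_r$ and $\pi_{r+1}$ are given over a number field $k'$. We regard $\Omega=\pi_r\otimes_{k'}\pi_{r+1}^\vee$ as a representation of $\Gc$ over $\Q$, and form the derived coinvariants
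$$X_\Omega=(\MM\otimes\Omega)_\Gc\in\Dc .$$
By Theorem \ref{scholze}(3), the groups $H_i(\Gc,H^j\otimes_\Q\Omega)$ form the second page of a spectral sequence converging to the cohomology of $R_\ell X_\Omega$.

\begin{proposition}\label{compact}
The object $X_\Omega$ is compact. It is the pullback of a dualizable object of $\Dc(\Spd L)$, where $L$ is as in Lemma \ref{frobenius}.
\end{proposition}

\begin{proof}
We follow the proof of the $\ell$-adic finiteness in \cite[Chapter IX]{FS}. Call $A\in\Dc(\Bun_n\times\Spd C)$ \emph{admissible} if the $\Dc$-valued $\Hom(P,A)$ is compact for every compact $P$. By Theorem \ref{scholze}(5), the compact objects are generated by the $i_{b\sharp}(\mathrm{ind}_K^{J_b}\Q)\otimes\xi N$, with $K$ compact open. So $A$ is admissible if and only if all the objects $(i_b^*A)^K$ are compact. In particular, $j_{r!}\pi_r$ is admissible.

The two projections $h_1,h_2$ of the Hecke correspondence over $\Spd C$ are projective bundles. Hence $\mathsf T=h_{2!}h_1^*$ preserves colimits and has a $\Dc$-linear left adjoint. This left adjoint preserves compact objects, so $\mathsf T$ preserves admissibility. By base change,
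$$A=j_{r+1}^*\mathsf Tj_{r!}\pi_r\cong(\MM\otimes\pi_r)_{G_r}.$$
Thus $A^K$ is compact for every compact open subgroup $K\subset G_{r+1}$.

Let $J^0$ be the kernel of $|\Nrd|$ on $G_{r+1}$. The map $J^0\to G_{r+1}/E^\times=\Gc/G_r$ has compact kernel and image of finite index. Therefore $X_\Omega$ is a direct summand of $(A\otimes_\Q\pi_{r+1}^\vee)_{J^0}$. The restriction of $\pi_{r+1}^\vee$ to $J^0$ has a finite resolution by direct summands of finite sums of representations $\mathrm{ind}_K^{J^0}\Q$; see \cite[II.3]{SS}. This proves that $X_\Omega$ is compact.

The same construction, applied to the model of Lemma \ref{frobenius}, gives an object over $\Spd L$ with pullback $X_\Omega$. It is dualizable by descent.
\end{proof}

\subsection{A realization by isocrystals}
Suppose that $X\in\Dc$ is pulled back from $\Spd L$. For $w\in W_L$, the Galois action and the identification $\Fr^*\cong\mathrm{id}$ give a lift to $X$ of the action of $w$ on $\Spd C$. We denote this lift by $w^{\Gal}$.

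\begin{proposition}\label{crystal}
There are $\Q$-linear functors $\Phi^i$, for $i\in\Z$, from compact objects of $\Dc$ to isocrystals over $\Fb$. They come with isomorphisms $\Phi^iw^*\cong\Phi^i$ for $w\in W_F$, compatible with products in $W_F$, and they have the following properties.
\begin{enumerate}
\item Almost all $\Phi^iX$ vanish. For every morphism $f\colon w^*X\to X$, the sums
$$\sum_i(-1)^i\tr(f\mid\Phi^iX)\quad\text{and}\quad\sum_i(-1)^i\tr(f\mid H^iR_\ell X)$$
are the same rational number.
\item Suppose that $X$ is the pullback of a dualizable object over $\Spd L$. After enlarging $L$, let $w\in W_L$ be a geometric Frobenius element. Then the slopes of any $w^{\Gal}$-stable subquotient of $\Phi^iX$ are the valuations of the eigenvalues of $w^{\Gal}$ on it, where $q^{\deg w}$ has valuation $1$.
\end{enumerate}
\end{proposition}

\begin{proof}
For Chow motives $N$ and $N'$, Theorem \ref{scholze}(1) gives
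$$\Hom(\xi N,\xi N'[i])=\Hom(N,N'[i])\oplus\Hom(N,N''[i+1]),$$
where $N''=N'(-1)[-2]$ is again a Chow motive. There are no nonzero morphisms of positive degree between Chow motives. So this group is zero for $i>0$, and it is $\Hom(N,N')$ for $i=0$. By \cite[Theorem 4.3.2, \S5.2]{Bon1}, the compact objects of $\Dc$ carry a bounded weight structure whose heart is the category of Chow motives over $\Fb$.

Thus every compact $X$ has a finite Postnikov tower whose factors form a complex $N^\bullet$ of Chow motives, and every morphism lifts to the towers. If we apply to $N^\bullet$ an additive functor with values in an abelian category, the cohomology of the resulting complex is independent of the choices and functorial in $X$ \cite[Theorem 2.1.2]{Bon2}. Let $R^t_{\mathrm{cris}}$ be the crystalline realization in degree $t$, and put
$$\Phi^iX=\bigoplus_{s+t=i}H^s\bigl(R^t_{\mathrm{cris}}(N^\bullet)\bigr).$$
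Since $w$ acts on $\Spd C$ over $\Fb$, we have $w^*\xi=\xi$. So $w^*$ takes a tower of $X$ to a tower of $w^*X$ with the same complex $N^\bullet$. This gives the isomorphisms $\Phi^iw^*\cong\Phi^i$.

To prove (1), lift $f$ to the towers, and let $f^s$ be the induced endomorphism of $N^s$. Both sums equal $\sum_s(-1)^s\tr(f^s)$. Indeed, by the Lefschetz formula, the alternating trace of $f^s$ in any Weil cohomology is its trace in the category of Chow motives, which is rational.

For (2), Theorem \ref{scholze}(2) allows us to enlarge $L$ so that the tower is defined over $\Spd L$, with the $N^s$ defined over the residue field of $L$. Then $w^{\Gal}$ acts on $N^s$ by the Frobenius endomorphism relative to this finite field. The slope decomposition of $R^t_{\mathrm{cris}}(N^s)$ is the decomposition by the valuations of the eigenvalues of this endomorphism.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

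\subsection{Passage from $r$ to $r+1$}

\begin{proposition}\label{step}
Suppose that $\rho$ is $\varphi$-rational. For every $r\in\Z$ and every finite place $v$ of $k$,
$$\inv_v\bigl(\beta(\pi_{r+1})-\beta(\pi_r)+\beta(\rho)\bigr)=(n-a)\inv_v[\Hq_k].$$
\end{proposition}

\begin{proof}
Choose $k'/k$ as in Section \ref{sec:notion} for the three representations at once. For $\alpha\in\Gal(k'/k)$, choose $(g_\alpha,g'_\alpha,w_\alpha)\in G'_r\times G'_{r+1}\times W_F$ above $\varphi(\alpha)$, together with semilinear operators on $\pi_r$, $\pi_{r+1}$ and $\rho$. The resulting operators on $\Omega$ have cocycle $u_\Omega=u_{\pi_r}/u_{\pi_{r+1}}$.

Let $\ell$ be the prime below $v$. If $\ell\ne p$, let $Y$ run over the spaces $H_i(\Gc,H^j\otimes_\Q\Omega)$, with signs $(-1)^{i+j}$. If $\ell=p$, let $Y$ run over the isocrystals $\Phi^iX_\Omega$, with signs $(-1)^i$. The algebra $k'[W_E]$ acts on each $Y$. Fix an embedding $\iota$ of $k'$, inducing $v$, into an algebraic closure of the field of scalars. Let $\mu_Y$ be the multiplicity of $\iota\rho$ in the $\iota$-component of $Y$. We have
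\begin{equation}\label{one}
\sum_Y\pm\mu_Y=\pm1 .
\end{equation}
For $\ell\neq p$, this is Proposition \ref{euler}, and it holds for every embedding of $k'$. For $\ell=p$, it then follows from Proposition \ref{crystal}(1), because a virtual representation of the $\Q$-algebra $k'[W_E]$ in characteristic zero is determined by its traces.

The action of $(g_\alpha,g'_\alpha,w_\alpha)$ on $M$ and the semilinear operator on $\Omega$ together induce an automorphism $t_\alpha$ of $Y$. It is $\alpha$-semilinear for the action of $k'$. Since $\Gc$ acts trivially on its own coinvariants, we have
$$t_\alpha wt_\alpha^{-1}=w_\alpha ww_\alpha^{-1}\quad(w\in W_E),\qquad t_\alpha t_{\alpha'}=u_\Omega(\alpha,\alpha')\,(w_\alpha w_{\alpha'}w_{\alpha\alpha'}^{-1})\,t_{\alpha\alpha'} .$$

The image of $k'[W_E]\otimes\Q_\ell$ in $\End(Y)$ is finite-dimensional. Filter $Y$ by the powers of the radical of this image. The $t_\alpha$ preserve the filtration, and $W_E$ acts semisimply on $\gr Y$. Put
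$$Y'=\Hom_{k'[W_E]}(\rho,\gr Y).$$
This is again a $\Q_\ell$-vector space or an isocrystal, and its $\iota$-component has dimension $\mu_Y$. Let $T_\alpha$ be the operators on $\rho$. The maps $f\mapsto t_\alpha fT_\alpha^{-1}$ define an action on $Y'$ of the crossed product algebra $\mathcal S$ with cocycle $u_\Omega/u_\rho$. Its class is
$$[\mathcal S]=\beta(\pi_r)-\beta(\pi_{r+1})-\beta(\rho).$$

If $\ell\neq p$, then each $\mu_Y$ kills $\inv_v[\mathcal S]$, by Lemma \ref{dimension}. So $\inv_v[\mathcal S]=0$ by \eqref{one}, as required.

Suppose that $\ell=p$. We compute the slope of $Y'$. By Proposition \ref{compact}, we can choose $w$ as in Proposition \ref{crystal}(2). Put $N=\deg w$ and $z=\omega(\varpi)\in k'^\times$. The element $(1,\varpi)$ acts on $\Omega$ by $z^{-1}$, so its action on $\MM$ induces multiplication by $z$ on $X_\Omega$. Lemma \ref{frobenius} therefore gives
$$w^{\Gal}=z^{-N/nh}\,w\qquad\text{on }Y.$$
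Some power of $\sigma_0(w)$ is scalar, and $\det\sigma$ corresponds to $\omega$. Moreover, $\varpi\in E^\times$ corresponds to an element of $W_E^{\mathrm{ab}}$ of degree $h$. It follows that the eigenvalues of $\sigma_0(w)$ are $z^{N/nh}$ times roots of unity. Since $|w|=q^{-N}$, those of $\rho(w)$ are $z^{N/nh}q^{N(n-a)/2}$ times roots of unity.

Thus $w^{\Gal}$ acts on $\rho\otimes_{k'}Y'\subset\gr Y$ with eigenvalues $q^{N(n-a)/2}$ times roots of unity. By Proposition \ref{crystal}(2), $Y'$ has slope $(n-a)/2$. By Lemma \ref{dimension}, each $\mu_Y$ kills $\inv_v([\mathcal S]+(n-a)[\Hq_k])$, and \eqref{one} finishes the proof.
\end{proof}

\subsection{The proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion was shown in Section \ref{sec:csa}. By the Albert--Brauer--Hasse--Noether theorem, it suffices to check the formula at each place $v$ of $k$. At a finite place, it holds for $r=0$ by Lemma \ref{split}, and hence for all $r$ by Proposition \ref{step}.

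Let $v$ be real, and let $\alpha$ be a complex conjugation at $v$. Let $F_1$ be the fixed field of $\varphi(\alpha)$, so that $[E:F_1]\le2$. The centralizer of $F_1$ in $B$ has invariant $r/(n[E:F_1])$, so passing to $F_1$ does not change $r$. Twist $\pi$ by a real power of $|\Nrd|$ to make it unitary, and twist $\sigma$ accordingly. By Lemma \ref{real}, the invariants of $\beta(\pi)$ and $\beta(\rho)$ at $v$ are given by the signs $c(\pi)$ and $c(\sigma_0)$. We have $c(\sigma)=(-1)^{a-1}c(\sigma_0)$, so Theorem \ref{known} yields
$$c(\pi)\,c(\sigma_0)^r=(-1)^{r(n-a)} .$$
This is the formula at $v$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{quadratic} and \ref{xu}]
By Example \ref{schur}, Corollary \ref{xu} is the case $E=F$ and $r=a=1$.

In Corollary \ref{quadratic}, the central character has finite order, and $\pi$ and $\rho$ have trivial stabilizer in $\Delta$. So Example \ref{schur} applies to both, with the same $k$ and $\varphi$. The contragredient of $\Ind\rho$ is its twist by a $\Q$-valued unramified character. Hence $2\beta(\rho)=0$, and the corollary follows from Theorem \ref{main}.
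\end{proof}

\subsection{Arbitrary irreducible representations}
Let $\pi$ now be any irreducible $\varphi$-rational representation of $G$. Write its parameter as $\bigoplus_j(\sigma_j\boxtimes S_{a_j})^{\oplus\mu_j}$, with distinct irreducible summands of dimensions $n_j$, and put $\rho_j=\sigma_j\otimes|\cdot|^{(a_j-n)/2}$. The group $\Gamma_k$, acting on coefficients and through $\varphi$, permutes the pairs $(\rho_j,a_j)$. Let $\Gamma_{k_j}$ be the stabilizer of the $j$-th pair. The numbers $r_j=rn_j/n$ are integers.

\begin{theorem}\label{general}
If $j$ runs over representatives of the $\Gamma_k$-orbits, then
$$\beta(\pi)=\sum_j\mu_jr_j\cor_{k_j/k}\bigl((n_j-a_j)[\Hq_{k_j}]-\beta(\rho_j)\bigr).$$
\end{theorem}

\begin{proof}
Write $B=M_m(B^0)$, where $E\subset B^0$ has centralizer $D$. For all the groups $\GL_{m'}(D)$, we take the elements $x_\alpha$ to be scalar matrices with entries in $B^0$. Let $\delta_j$ be the discrete series representation whose normalized parameter is the $j$-th summand of that of $\pi$. By Theorem \ref{main}, we have to prove that
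\begin{equation}\label{cores}
\beta(\pi)=\sum_j\mu_j\cor_{k_j/k}\beta(\delta_j).
\end{equation}

For representations $\eta$ and $\eta'$ of inner forms of $\GL_{n'}$ and $\GL_{n''}$, let $\eta\star\eta'$ be the unnormalized parabolic induction of $\eta|\Nrd|^{n''}\boxtimes\eta'$. This product is associative, is defined over $\Q$, and corresponds to the sum of normalized parameters. Semilinear operators on the factors induce semilinear operators on the product.

Call a set $\{\rho_j|\cdot|^s: s\in\Z\}$ a \emph{line}, and let $I$ be the set of lines which occur. For $i\in I$, let $\eta_i$ be the irreducible representation whose normalized parameter is the part of that of $\pi$ lying on $i$. The stabilizer of $i$ in $\Gamma_k$ fixes each member of $i$, because orbits are finite. It therefore fixes each $\delta_j$ on $i$. Now $\eta_i$ is the unique irreducible quotient of a suitably ordered product of these $\delta_j$. Over the field of this stabilizer, we obtain
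\begin{equation}\label{line}
\beta(\eta_i)=\sum_{\rho_j\in i}\mu_j\beta(\delta_j).
\end{equation}

The product of the $\eta_i$, in any order, is irreducible and isomorphic to $\pi$ \cite{Tad}. We give $D$ the self-dual measure for a character of $E$ of conductor zero. This measure is $\Q$-valued and invariant under the $x_\alpha$. For $i\ne i'$, let $\mathsf J_{i,i'}\colon\eta_i\star\eta_{i'}\to\eta_{i'}\star\eta_i$ be the standard intertwining operator, defined using a permutation matrix \cite[IV]{Wal}. It is regular because the cuspidal supports are disjoint, and it is an isomorphism. These operators satisfy the braid relations. They commute with the semilinear operators, since they are obtained by rational continuation from series whose coefficients are finite sums with rational weights. Write $\mathsf J_{i',i}\mathsf J_{i,i'}=\kappa(i,i')\in\Qb^\times$.

We claim that there are $\lambda(i,i')\in\Qb^\times$ such that
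$$\lambda(i,i')\lambda(i',i)=\kappa(i,i'),\qquad\lambda(\alpha i,\alpha i')=\alpha(\lambda(i,i')) .$$
It suffices to treat each orbit of unordered pairs. If no element of $\Gamma_k$ exchanges $i$ and $i'$, we take $\lambda(i,i')=\kappa(i,i')$ and $\lambda(i',i)=1$. Otherwise, the stabilizers of the ordered and the unordered pair define a quadratic extension $l'/l$, and we need $\kappa(i,i')$ to be a norm from $l'$. Computing the cocycle of $\eta_i\star\eta_{i'}$ by means of $\mathsf J_{i,i'}$ gives
$$\beta(\eta_i\star\eta_{i'})-\cor_{l'/l}\beta(\eta_i)=[(l'/l,\kappa(i,i'))]\qquad\text{in }\Br(l),$$
where the right side is the class of a quaternion algebra. The scalar $\kappa(i,i')$ is a product of inverse Plancherel measures of pairs of discrete series representations. For self-dual measures, these are preserved by the Jacquet--Langlands correspondence; see \cite[\S7]{AP} and \cite[\S2.2]{KMSW}. So we may compute $\kappa(i,i')$ with the representations of split groups which have the same parameters. For these, the left side vanishes by Lemma \ref{split}. This proves the claim.

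The operators $\lambda(i,i')^{-1}\mathsf J_{i,i'}$ identify the products of the $\eta_i$ in all orders, transitively and compatibly with the semilinear operators. Choose $\alpha$-semilinear intertwining maps $\eta_i\to\eta_{\alpha i}$. Their cocycle has values in $(\Qb^\times)^I$, and Shapiro's lemma identifies its class with the family of the $\beta(\eta_i)$. The cocycle of the induced operators on $\pi$ is its image under the product map $(\Qb^\times)^I\to\Qb^\times$. This map induces corestriction on each orbit. Together with \eqref{line}, this proves \eqref{cores}.
\end{proof}

\end{document}
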